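\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathrm D}
\newcommand{\BB}{\mathbb B}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lebe}{\mathrm L}
\newcommand{\sobo}{\mathrm W}
\newcommand{\hold}{\mathrm C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
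\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[$\lebe^1$-KMS inequalities for rough coefficients]{Limiting Korn-Maxwell-Sobolev inequalities\\ for rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the coefficients of a first order operator must be for the limiting Sobolev inequality
\[
\norm{u}_{\lebe^{\frac n{n-1}}(\R^n)}\le c\,\Big\lVert\sum_{i=1}^nM^i(x)\,\partial_iu\Big\rVert_{\lebe^1(\R^n)}
\]
to follow locally from ellipticity and cancellation. Continuity, which suffices for $p>1$, is not enough unless the operator controls the full gradient pointwise. If the operator is not $\C$-elliptic, the necessary and sufficient condition on the modulus of continuity $\omega$ is Dini's. If it is $\C$-elliptic, the weaker condition $\sum_k\omega(1/k!)<\infty$ is sufficient, and it is necessary as soon as the operator annihilates a matrix of rank two. This settles the problem for the Korn-Sobolev inequality with strain $\sym(\D u\,F(x))$ in all dimensions, for Hodge systems, and for all first order operators in the plane. We obtain corresponding thresholds for Korn-Maxwell-Sobolev inequalities.
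\end{abstract}
\maketitle

\section{Introduction}

\subsection{Korn-Sobolev inequalities in a moving frame}
Energies of linear growth, as in perfect plasticity, control the strain $\sym\D u$ only in $\lebe^1$. By a theorem of \textsc{Ornstein} \cite{Ornstein}, this gives no $\lebe^1$-bound on $\D u$. What remains is the inequality of \textsc{Strauss} \cite{Strauss},
\begin{equation}\label{eq:strauss}
\norm{u}_{\lebe^{1^*}(\R^n)}\le c\norm{\sym\D u}_{\lebe^1(\R^n)},\qquad u\in\hold_c^\infty(\R^n;\R^n),
\end{equation}
where $n\ge2$ and $1^*\coloneqq\frac n{n-1}$. If one linearises about a plastically deformed state, the strain becomes $\sym(\D u\,F)$, where the matrix field $F$ is the inverse of the plastic distortion, cf. \cite{Neff}. The inequality one then needs on a bounded open set $\Omega$ is
\begin{equation}\label{eq:straussF}
\norm{u}_{\lebe^{1^*}(\Omega)}\le c\big(\norm{\sym(\D u\,F)}_{\lebe^1(\Omega)}+\norm{u}_{\lebe^1(\Omega)}\big),\qquad u\in\hold_c^\infty(\Omega;\R^n).
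\end{equation}
If $F^{-1}$ is the gradient of a bi-Lipschitz map, then \eqref{eq:straussF} follows from \eqref{eq:strauss} by a change of variables, and $F$ need not even be continuous. In the presence of dislocations, $F^{-1}$ is not a gradient and this argument is unavailable. In this paper we find the exact amount of continuity that \eqref{eq:straussF} requires, and we address the same question for general operators.

\subsection{Context and main results}
Let $\BB P=\sB[\D P]$ be a first order operator with constant coefficients, and let $\sA$ be a linear part map. The Korn-Maxwell-Sobolev inequality with variable coefficients $M=M(x)$ is
\begin{equation}\label{eq:KMS}
\norm{P}_{\lebe^{1^*}(\R^n)}\le c\big(\norm{\sA[P]}_{\lebe^{1^*}(\R^n)}+\norm{M[\D P]}_{\lebe^1(\R^n)}\big).\tag{KMS}
\end{equation}
For $M\equiv\sB$ its validity is completely understood. If $\sA=0$, it holds precisely when $\BB$ is elliptic and cancelling; this is due to \textsc{Van Schaftingen} \cite{VS}, following \textsc{Bourgain \& Brezis} \cite{BB}. For general $\sA$, \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite{GLV} showed that the same two conditions have to be imposed on $\ker\sA$ only.

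We call a modulus of continuity $\omega$ \emph{admissible} for $(\sA,\BB)$ if the following holds: for every $M$ of class $\hold^{0,\omega}$ with $M(0)=\sB$ there are $\rho,c>0$ such that \eqref{eq:KMS} is true for all smooth $P$ with support in the ball $\mathrm B_\rho(0)$. If $\sA=0$, we say that $\omega$ is admissible for $\BB$. Thus admissibility means that the inequality can be decided by freezing the coefficients.

\emph{The case $1<p<n$.} Suppose that $\BB$ is elliptic and that $\lebe^1,\lebe^{1^*}$ are replaced by $\lebe^p,\lebe^{np/(n-p)}$. Then every modulus is admissible, because the Calder\'on-Zygmund estimate $\norm{\D P}_{\lebe^p}\le c\norm{\BB P}_{\lebe^p}$ absorbs the error $(M-\sB)[\D P]$ on small balls. Korn's inequality for $\sym(\D u\,F)$ was studied by \textsc{Neff} \cite{Neff}. It holds for continuous $F$ \cite{Pompe} and may fail for bounded measurable $F$ \cite{NeffPompe}.

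\emph{The case $p=1$.} Here the error involves $\norm{\D P}_{\lebe^1}$ and cannot be absorbed. \textsc{Hounie \& Picon} \cite{HP1,HP2} established local limiting inequalities for smooth coefficients; see also \cite{BMPR} for the dual problem for systems of vector fields. We are not aware of an earlier sharp regularity condition, nor of a counterexample to \eqref{eq:straussF} with continuous $F$.

Two conditions on $\omega$ govern the answer:
\begin{align}
&\textstyle\sum_{k\ge1}\omega(2^{-k})<\infty,\label{eq:D}\tag{D}\\
&\textstyle\sum_{k\ge1}\omega(1/k!)<\infty.\label{eq:F}\tag{F}
\end{align}
The first is Dini's condition. The second is strictly weaker:
\begin{example}
If $\omega(r)=(\log\frac1r)^{-1}(\log\log\frac1r)^{-\gamma}$ for small $r$, then \eqref{eq:D} holds exactly for $\gamma>1$, while \eqref{eq:F} holds exactly for $\gamma>0$.
\end{example}
Our main result, Theorem \ref{thm:main}, states for elliptic and cancelling $\BB$ that
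\begin{align*}
\omega\text{ is admissible}&\iff\eqref{eq:D}&&\text{if $\BB$ is not $\C$-elliptic},\\
\omega\text{ is admissible}&\iff\eqref{eq:F}&&\text{if $\BB$ is $\C$-elliptic and $\ker\sB$ contains a matrix of rank two}.
\end{align*}
Moreover, \eqref{eq:F} is sufficient for every $\C$-elliptic operator, and mere continuity is sufficient only if $\sB$ is injective. In particular, \eqref{eq:straussF} holds for all invertible $F$ of class $\hold^{0,\omega}$ if and only if \eqref{eq:F} is satisfied. It therefore fails for some $F$ with modulus $1/\log\frac1r$, but holds for certain moduli which violate Dini's condition. Theorem \ref{thm:KMS} treats general part maps. There a third threshold, Lipschitz continuity, appears for non-elliptic $\BB$. We do not determine the exact threshold when all non-zero elements of $\ker\sB$ have rank at least three; see Section \ref{sec:open}.

The positive results rest on the growth of the $\lebe^1$-Korn constant on $J$ octaves of frequencies. It is $O(J)$ for elliptic operators, and we show that it is $O(J/\log J)$ for $\C$-elliptic ones; lower bounds for constants of this kind were studied in \cite{KW}. We transfer these bounds to variable coefficients along the scales $2^{-2^m}$ by a paraproduct decomposition in the spirit of \textsc{Bony} \cite{Bony}. The remainder is a divergence, and the theorem of \cite{GLV} absorbs it.

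Several other ingredients have predecessors. The idea that a field is locally almost unidirectional at scales where the heat flow loses little mass is taken from \textsc{Stolyarov} \cite{Stolyarov}. The counterexample for \eqref{eq:F} combines the laminates of \textsc{Conti, Faraco \& Maggi} \cite{CFM} with the nested patterns of \textsc{Burago \& Kleiner} \cite{BK} and \textsc{McMullen} \cite{McM}; for the role of rank two matrices in Ornstein's theorem see also \cite{Cassese}. The counterexample for \eqref{eq:D} uses radial singular solutions similar to those in \cite{JMV}.

\subsection{Structure of the paper}
Section \ref{sec:notation} contains the notation and the results quoted from the literature. The main theorems are stated and proved in Section \ref{sec:main}. In Section \ref{sec:examples} we apply them to the classical operators; the outcome is collected in Figure \ref{fig:table}.

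\section{Notation and preliminaries}\label{sec:notation}

\subsection{General notation}
Throughout, $n\ge2$, the spaces $V,\widetilde V,W$ are finite dimensional real inner product spaces, and $\norm{\cdot}_p$ is the $\lebe^p$-norm on the whole space. Elements of $V\otimes\R^n$ are viewed as matrices, that is, as linear maps $\R^n\to V$.

A \emph{modulus} is a bounded, continuous, concave and non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is subadditive and satisfies
\begin{equation}\label{eq:concave}
\omega(r)\min\{1,s/r\}\le\omega(s),\qquad\omega(tr)\le(1+t)\,\omega(r)\qquad(r,s,t>0).
\end{equation}
A map $M$ on $\R^n$ \emph{has modulus $\omega$} if $|M(x)-M(y)|\le\omega(|x-y|)$ for all $x,y$. It belongs to $\hold^{0,\omega}$ if it has modulus $c\,\omega$ for some $c$. If maps $b_j$ have modulus $\omega$ and at most one of them is non-zero at each point, then $\sum_jb_j$ has modulus $2\omega$.

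Fix a radial $\varphi\in\hold_c^\infty(\{|\xi|<2\};[0,1])$ with $\varphi=1$ on $\{|\xi|\le1\}$, and let $S_r$ be the Fourier multiplier with symbol $\varphi(r\xi)$. We use the same letter for a symbol $a$ and its operator, and write $\norm a_{\mathcal M}$ for the total variation of the convolution kernel. This norm is submultiplicative and bounds the operator norm on every $\lebe^p$. If $a$ is supported in $\{|\xi|\le R\}$ with $R\geq1$, then $\norm a_{\mathcal M}\le cR^n\norm a_{\hold^{n+1}}$.

Let $a$ be smooth away from $0$ and positively homogeneous, let $0<2r\le R$, and let $k$ be the kernel of $(S_r-S_R)a$. Splitting $S_r-S_R$ into dyadic pieces and rescaling gives
\begin{align}
&\norm k_1\le c\log_2\tfrac Rr,\quad\norm{\nabla k}_1\le\tfrac cr,\quad\norm{|\cdot|k}_1\le cR&&\text{if $a$ has degree $0$},\label{eq:deg0}\\
&\norm k_1\le cR&&\text{if $a$ has degree $-1$}.\label{eq:deg1}
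\end{align}
Here $c$ only depends on bounds for finitely many derivatives of $a$ on the unit sphere.

\subsection{Differential operators}
Put $\mathcal L\coloneqq\operatorname{Lin}(V\otimes\R^n;W)$. Every $\sB\in\mathcal L$ defines an operator $\BB u=\sB[\D u]$ with symbol $\BB[\xi]v=\sB[v\otimes\xi]$. The operator is
\begin{itemize}
\item \emph{elliptic} if $\BB[\xi]$ is injective on $V$ for all $\xi\in\R^n\setminus\{0\}$;
\item \emph{$\C$-elliptic} if $\BB[\zeta]$ is injective on $V+\mathrm iV$ for all $\zeta\in\C^n\setminus\{0\}$;
\item \emph{cancelling} if $\bigcap_{\xi\in\R^n\setminus\{0\}}\BB[\xi](V)=\{0\}$.
\end{itemize}
Given a linear map $\sA\colon V\to\widetilde V$, the prefix \emph{reduced} refers to the same properties for the restriction of $\BB$ to $\ker\sA$-valued fields. Every $\C$-elliptic operator is cancelling, and for $n=2$ every elliptic and cancelling first order operator is $\C$-elliptic \cite{GR}.

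For $M\colon\R^n\to\mathcal L$ we write $M[\D P]=\sum_iM^i\partial_iP$ and $MP\coloneqq(M^iP)_i\in W\otimes\R^n$. With $\Div M\coloneqq\sum_i\partial_iM^i$ we have
\begin{equation}\label{eq:leibniz}
\Div(MP)=M[\D P]+(\Div M)P.
\end{equation}
By \cite[Thm.~3.1]{GLV}, inequality \eqref{eq:KMS} with $M\equiv\sB$ holds for all $P\in\hold_c^\infty(\R^n;V)$ if and only if $\BB$ is reduced elliptic and reduced cancelling. We use this in the following form.

\begin{lemma}\label{lem:GLV}
Let $\BB$ be reduced elliptic and reduced cancelling. For all $P\in\sobo^{1,1}(\R^n;V)$ and $H\in\sobo^{1,1}(\R^n;W\otimes\R^n)$,
\[
\norm P_{1^*}\le c\big(\norm{\sA[P]}_{1^*}+\norm H_{1^*}+\norm{\BB P+\Div H}_1\big).
\]
\end{lemma}
\begin{proof}
Apply the quoted theorem to the operator $(P,H)\mapsto\BB P+\Div H$ and the part map $(P,H)\mapsto(\sA[P],H)$, whose kernel is $\ker\sA\times\{0\}$. Conclude by density in $\sobo^{1,1}\subset\lebe^{1^*}$.
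\end{proof}

We also need a theorem of \textsc{Kirchheim \& Kristensen}.
\begin{lemma}[{\cite[Thm.~1.1]{KK}}]\label{lem:KK}
Let $\Psi\colon V\otimes\R^n\to\R$ be rank-one convex and positively $1$-homogeneous. For every $X_0$ of rank one there is a linear function $\ell\le\Psi$ with $\ell(X_0)=\Psi(X_0)$.
\end{lemma}

\section{Limiting $\lebe^1$-inequalities for rough coefficients}\label{sec:main}

\subsection{The main results}
We begin with the case $\sA=0$.

\begin{theorem}[Limiting Sobolev inequalities]\label{thm:main}
Let $\BB=\sB[\D\,\cdot\,]$ be elliptic and cancelling, and let $\omega$ be a modulus.
\begin{enumerate}
\item If $\BB$ is not $\C$-elliptic, then $\omega$ is admissible for $\BB$ if and only if \eqref{eq:D} holds.
\item If $\BB$ is $\C$-elliptic and \eqref{eq:F} holds, then $\omega$ is admissible for $\BB$. Conversely, if $\ker\sB$ contains a matrix of rank two, then every admissible modulus satisfies \eqref{eq:F}.
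\item If $\sB$ is injective, every modulus is admissible. Otherwise there is a bounded, uniformly continuous $M$ with $M(0)=\sB$ for which even $\norm u_1\le c\norm{M[\D u]}_1$ fails on $\hold_c^\infty(\mathrm B_\rho(0);V)$ for all $\rho,c>0$.
\end{enumerate}
The counterexamples in {\rm(a)} and {\rm(b)} can be taken of the form
\begin{equation}\label{eq:frame}
M(x)[X]=\sB[XF(x)],\qquad F\in\hold^{0,\omega}(\R^n;\mathrm{GL}(n)),\quad F(0)=\mathrm{Id}.
\end{equation}
\end{theorem}

For coefficients \eqref{eq:frame}, every frozen operator is just $\BB$ in other linear coordinates.

\begin{theorem}[Limiting KMS-inequalities]\label{thm:KMS}
Let $\ker\sA\ne\{0\}$, let $\BB$ be reduced elliptic and reduced cancelling, and let $\omega$ be a modulus.
\begin{enumerate}
\item If $\BB$ is not elliptic, then $\omega$ is admissible for $(\sA,\BB)$ if and only if $\omega(r)=O(r)$.
\item If $\BB$ is elliptic, then \eqref{eq:D} is sufficient for admissibility. It is necessary if $\BB$ is not reduced $\C$-elliptic.
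\item If $\BB$ is $\C$-elliptic, then \eqref{eq:F} is sufficient for admissibility. It is necessary if the space $\ker\sB\cap(\ker\sA\otimes\R^n)$ contains a matrix of rank two.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:global}
Let $\Omega$ be open and bounded and $M\in\hold^{0,\omega}$. If $\omega$ is admissible for each frozen operator $M(x)[\D\,\cdot\,]$ with $x\in\overline\Omega$, a partition of unity gives \eqref{eq:KMS} on $\hold_c^\infty(\Omega;V)$ with the additional term $\norm P_1$ on the right. Such a term does not remove the counterexamples, since
\begin{equation}\label{eq:holder}
\norm P_1\le c\rho\norm P_{1^*}\qquad\text{for }P\in\hold_c^\infty(\mathrm B_\rho(0);V).
\end{equation}
\end{remark}

The operator $u\mapsto\sym(\D u\,F_0)$ is $\C$-elliptic for every constant $F_0\in\mathrm{GL}(n)$, and there are skew-symmetric matrices of rank two. Hence Theorem \ref{thm:main}(b) and Remark \ref{rem:global} give:

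\begin{corollary}[Korn-Sobolev inequality]\label{cor:korn}
Let $\Omega\subset\R^n$ be open, bounded and non-empty. Inequality \eqref{eq:straussF} holds for every $F\in\hold^{0,\omega}(\R^n;\mathrm{GL}(n))$, with $c$ depending on $F$ and $\Omega$, if and only if $\sum_k\omega(1/k!)<\infty$.
\end{corollary}

The proofs of the two theorems occupy the rest of this section.

\subsection{Korn's inequality on a band of frequencies}
For $J\geq2$ put $\Theta(J)\coloneqq J/\log_2J$ in the $\C$-elliptic case and $\Theta(J)\coloneqq J$ in the elliptic case.

\begin{proposition}\label{prop:band}
Let $\BB_0=\sB_0[\D\,\cdot\,]$ be elliptic or $\C$-elliptic. There are a compact neighbourhood $\mathcal K\subset\mathcal L$ of $\sB_0$ and $c>0$ such that
\[
\norm{(S_r-S_R)\D u}_1\le c\,\Theta\big(\log_2\tfrac Rr\big)\norm{\sB[\D u]}_1
\]
for all $\sB\in\mathcal K$, $u\in\hold_c^\infty(\R^n;V)$ and $0<4r\le R$.
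\end{proposition}

We always take $\mathcal K$ so small that its elements are uniformly elliptic. For $\sB\in\mathcal K$ and $\xi\neq0$ let $\BB[\xi]^\dagger=(\BB[\xi]^*\BB[\xi])^{-1}\BB[\xi]^*$ and
\[
T(\xi)w\coloneqq(\BB[\xi]^\dagger w)\otimes\xi,\qquad Z(\xi)\coloneqq\mathrm{Id}-\BB[\xi]\BB[\xi]^\dagger .
\]
These symbols are even, homogeneous of degree $0$ and smooth away from $0$, uniformly on $\mathcal K$. We have $|Z(\xi)e|=\dist(e,\BB[\xi](V))$ and
\begin{equation}\label{eq:TZ}
\D u=T\,\BB u,\qquad Z\,\BB u=0.
\end{equation}
The elliptic case of Proposition \ref{prop:band} thus follows from \eqref{eq:deg0}.

For the rest of this subsection, $\BB_0$ is $\C$-elliptic. The first lemma says that a given $e\in W$ is close to the range of $\BB[\xi]$ only near boundedly many lines. For a unit vector $\xi_i$ we denote by $\Pi_i$ the orthogonal projection onto $\xi_i^\perp$.

\begin{lemma}\label{lem:lines}
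There are $\mathcal K$, $d\in\mathbb N$ and $c_0>0$ with the following property. For all $\sB\in\mathcal K$, unit vectors $e\in W$ and $0<\eta\le1$ there are at most $d$ unit vectors $\xi_i$ such that every unit vector $\xi$ with $|Z(\xi)e|\le c_0\eta^d$ satisfies $|\Pi_i\xi|<\eta$ for some $i$.
\end{lemma}
\begin{proof}
Let $\mathcal P_j$ be the space of real homogeneous polynomials of degree $j$ on $\R^n$. We start with an observation going back to \textsc{Smith} \cite{Smith}. The minors of order $\dim V$ of $\BB_0[\zeta]$ have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains $\mathcal P_\ell$ for some $\ell\geq1$. By Cramer's rule, the map
\[
\mathcal P_{\ell-1}\otimes W\to\mathcal P_\ell\otimes V,\qquad q\mapsto\BB[\cdot]^*q(\cdot),
\]
is then onto for $\BB=\BB_0$. It remains onto, with uniformly bounded right inverses, on a compact neighbourhood $\mathcal K$ of $\sB_0$. Put $d\coloneqq\dim\mathcal P_{\ell-1}$.

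Fix $\sB\in\mathcal K$, $e$ and $0<\delta\le\frac12$. Call a pair $(\xi,v)$ \emph{good} if $|\xi|=1$ and $|\BB[\xi]v-e|\le\delta$. In that case $c^{-1}\le|v|\le c$. Let $a\in V$ be a unit vector and $p\in\mathcal P_s$ with $\ell\le s\le\ell-1+d$. Writing $p$ as a sum of monomials, we find $q\in\mathcal P_{s-1}\otimes W$ with $\norm q\le c\norm p$ and $p(\xi)a=\BB[\xi]^*q(\xi)$. For good pairs,
\[
p(\xi)\langle a,v\rangle=\langle q(\xi),\BB[\xi]v\rangle=\langle q(\xi),e\rangle+O(\norm p\delta),
\]
and $\langle q,e\rangle\in\mathcal P_{s-1}$. We use this $d$ times. For every $p\in\mathcal P_{\ell-1+d}$ we obtain $\tilde p\in\mathcal P_{\ell-1}$ such that
\begin{equation}\label{eq:lower}
|p(\xi)\langle a,v\rangle^d-\tilde p(\xi)|\le c\norm p\delta\qquad\text{for all good pairs }(\xi,v).
\end{equation}

Suppose that $(\xi_0,v_0),\dots,(\xi_d,v_d)$ are good and $|\Pi_i\xi_l|\ge\eta$ for $i\ne l$. By the choice of $d$, there are $\gamma_i\in\R$ with $\max|\gamma_i|=1$ and $\sum_i\gamma_i\tilde p(\xi_i)=0$ for all $\tilde p\in\mathcal P_{\ell-1}$. We may assume that $\gamma_0=1$. Choose
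\[
a=\frac{v_0}{|v_0|},\qquad p(\xi)=\langle\xi_0,\xi\rangle^{\ell-1}\prod_{i=1}^d\frac{\langle\Pi_i\xi_0,\xi\rangle}{|\Pi_i\xi_0|}.
\]
Then $\norm p\le c$, $p(\xi_0)\ge\eta^d$ and $p(\xi_i)=0$ for $i\ge1$. Summing \eqref{eq:lower} against the $\gamma_i$ gives $\eta^d\le c\delta$. This is impossible if $\delta=c_0\eta^d$ with $c_0$ small. A maximal family of good pairs with $|\Pi_i\xi_l|\ge\eta$ for $i\neq l$ therefore has at most $d$ members, and it has the asserted property.
\end{proof}

For $\lambda\ge2$ let $\Lambda\coloneqq S_{1/\lambda}-S_1$. Its symbol is supported in $\{1\le|\xi|\le2\lambda\}$.

\begin{lemma}\label{lem:block}
There are $N\in\mathbb N$ and $c>0$ such that for all $\sB\in\mathcal K$, $\lambda\ge2$, unit vectors $e\in W$ and $h\in\lebe^1(\R^n;W)$,
\[
\norm{\Lambda Th}_1\le c\norm h_1+c\lambda^N\big(\norm{h-|h|e}_1+\norm{\Lambda Zh}_1\big).
\]
\end{lemma}
\begin{proof}
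Take the vectors $\xi_i$ from Lemma \ref{lem:lines} with $\eta=1/(32\lambda)$, and put
\[
\chi_i(\xi)\coloneqq\varphi(8\Pi_i\xi),\qquad\psi\coloneqq\prod_i(1-\chi_i).
\]
The symbols $\chi_i$ and $\chi_i\Pi_i\xi$ are Fourier transforms of measures on $\xi_i^\perp$ of total variation at most $c$.

On the support of $\Lambda\chi_i$ we have $|\Pi_i\xi|\le|\xi|/4$. There $T(\xi-\Pi_i\xi)=T(\xi_i)$, because $T$ is even and homogeneous of degree $0$. Hence, on this support,
\[
T(\xi)=T(\xi_i)+T_i(\xi)\cdot\Pi_i\xi,\qquad T_i(\xi)\coloneqq\varphi\Big(\frac{4\Pi_i\xi}{|\xi|}\Big)\int_0^1\nabla T(\xi-t\Pi_i\xi)\,\mathrm dt.
\]
The symbol $T_i$ is smooth away from $0$ and has degree $-1$, so $\norm{\Lambda T_i}_{\mathcal M}\le c$ by \eqref{eq:deg1}. Since $\norm\Lambda_{\mathcal M}\le c$, we get $\norm{\Lambda\chi_iT}_{\mathcal M}\le c$. Now $1-\psi=\sum_i\chi_i\prod_{l<i}(1-\chi_l)$ has at most $d$ terms, and therefore
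\begin{equation}\label{eq:near}
\norm{\Lambda(1-\psi)T}_{\mathcal M}\le c.
\end{equation}

The symbol $\widetilde\Lambda(\xi)\coloneqq\varphi(\xi/(2\lambda))-\varphi(2\xi)$ equals $1$ on the support of $\Lambda$ and is supported in $\{\frac12\le|\xi|\le4\lambda\}$. Where $\widetilde\Lambda\psi\ne0$, we have $|\Pi_i\xi|>\frac18\ge\eta|\xi|$ for all $i$, and so $|Z(\xi)e|\ge c_0\eta^d$. Thus
\[
Y(\xi)w\coloneqq\widetilde\Lambda(\xi)\psi(\xi)\frac{\langle Z(\xi)e,w\rangle}{|Z(\xi)e|^2}\,T(\xi)e
\]
is smooth, and its $\hold^{n+1}$-norm is bounded by a fixed power of $\lambda$ times a constant. Consequently $\norm Y_{\mathcal M}\le c\lambda^{N-1}$ for some $N$. Since $\Lambda\psi Te=Y\Lambda Ze$, estimate \eqref{eq:near} yields
\[
\norm{\Lambda T(|h|e)}_1\le c\norm h_1+c\lambda^{N-1}\norm{\Lambda Z(|h|e)}_1.
\]
Finally, $\norm{\Lambda T}_{\mathcal M}+\norm{\Lambda Z}_{\mathcal M}\le c\lambda$ by \eqref{eq:deg0}, which allows us to replace $|h|e$ by $h$.
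\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:band}]
Let $f=\BB u$ and let $p_t$ be the heat kernel. The function $a(t)\coloneqq\norm{p_t*f}_1$ is non-increasing and bounded by $\norm f_1$. Fix $\lambda\ge2$ and put $s=\lambda^{-2}$, $t=\lambda^{2N}$ and $g=p_s*f$. By \eqref{eq:deg0},
\begin{equation}\label{eq:fg}
\norm{\Lambda T(f-g)}_1\le c\sqrt s\,\lambda\norm f_1=c\norm f_1.
\end{equation}

Write $g=\int g_x\,\mathrm dx$ with $g_x(y)\coloneqq p_t(x-y)g(y)$, so that $\int\norm{g_x}_1\,\mathrm dx=\norm g_1\le\norm f_1$. For each $x$ choose a unit vector $e_x$ with $\langle e_x,p_t*g(x)\rangle=|p_t*g(x)|$. For $w\in W$ we have $|w-|w|e_x|^2=2|w|(|w|-\langle e_x,w\rangle)$. The Cauchy-Schwarz inequality gives
\[
\norm{g_x-|g_x|e_x}_1\le\big(2\norm{g_x}_1(\norm{g_x}_1-|p_t*g(x)|)\big)^{1/2}.
\]
The integral of the right-hand side over $x$ is at most $\big(2\norm f_1(a(s)-a(s+t))\big)^{1/2}$.

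Let $k$ be the kernel of $\Lambda Z$. Since $k*g=0$ by \eqref{eq:TZ},
\[
\Lambda Zg_x(z)=\int k(z-y)\big(p_t(x-y)-p_t(x-z)\big)g(y)\,\mathrm dy.
\]
Together with \eqref{eq:deg0}, this shows that
\[
\int\norm{\Lambda Zg_x}_1\,\mathrm dx\le ct^{-1/2}\norm{|\cdot|k}_1\norm g_1\le c\lambda^{-N}\norm f_1.
\]
We apply Lemma \ref{lem:block} to each $g_x$, integrate in $x$ and use \eqref{eq:fg}. As $s+t\le\lambda^{2N+2}$, the result is
\begin{equation}\label{eq:oneblock}
\norm{\Lambda\D u}_1\le c\norm f_1+c\lambda^N\norm f_1^{1/2}\big(a(\lambda^{-2})-a(\lambda^{2N+2})\big)^{1/2}.
\end{equation}

Now let $J=\log_2(R/r)$. For bounded $J$ the claim follows from \eqref{eq:deg0}, so let $J$ be large. Put $K\coloneqq\lceil4NJ/\log_2J\rceil$ and $\lambda\coloneqq2^{J/K}$. Then $\lambda\ge2$ and $\lambda^{2N}\le\sqrt J\le K$. Split $S_r-S_R$ into the $K$ blocks $S_{R\lambda^{-j-1}}-S_{R\lambda^{-j}}$ with $0\le j<K$. By scaling, each block satisfies \eqref{eq:oneblock} with the difference
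\[
a(R^2\lambda^{-2j-2})-a(R^2\lambda^{-2j+2N+2})
\]
in the last factor. These differences add up to at most $(N+2)\norm f_1$. Hence, by the Cauchy-Schwarz inequality,
\[
\norm{(S_r-S_R)\D u}_1\le c\big(K+\lambda^N\sqrt K\big)\norm f_1\le cK\norm f_1.\qedhere
\]
\end{proof}

\subsection{Sufficiency}
We prove the sufficiency statements of Theorem \ref{thm:KMS}. Those of Theorem \ref{thm:main}(a) and (b) are the special case $\sA=0$.

If $M$ is Lipschitz with $M(0)=\sB$, apply Lemma \ref{lem:GLV} with $H=(M-\sB)P$. By \eqref{eq:leibniz} and \eqref{eq:holder}, the terms $\norm H_{1^*}$ and $\norm{(\Div M)P}_1$ are bounded by $c\rho\norm P_{1^*}$ and can be absorbed for small $\rho$. This gives the sufficiency in Theorem \ref{thm:KMS}(a).

From now on, either $\BB$ is elliptic and \eqref{eq:D} holds, or $\BB$ is $\C$-elliptic and \eqref{eq:F} holds.

\emph{Step 1: Setting.} For $m\geq1$ put
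\[
r_m\coloneqq2^{-2^m},\qquad\theta_m\coloneqq\Theta(2^m),\qquad\omega_m\coloneqq\omega(r_m).
\]
Then $r_{m+1}=r_m^2$, $1\le\theta_m\le\theta_{m+1}\le2\theta_m$ and $\sum_{l\le m}\theta_l\le c\theta_m$. The interval $[r_m,r_{m-1})$ contains $2^{m-1}$ numbers of the form $2^{-k}$. For large $m$ it contains at least $c\,2^m/m$ numbers of the form $1/k!$, since consecutive ones have ratio at most $2^{m+1}$ in this range. In both cases we conclude that $\sum_m\theta_m\omega_m<\infty$. Thus
\[
\eps\coloneqq\sum_{l\ge m_0-1}\theta_l(\omega_l+r_l)
\]
can be made arbitrarily small by choosing $m_0\ge2$ large.

Let $M\in\hold^{0,\omega}$ with $M(0)=\sB$. Multiplying $\omega$ by a constant, we assume that $M$ has modulus $\omega$. Let $\mathcal K$ be the neighbourhood of $\sB$ from Proposition \ref{prop:band}, and let $0<\delta\le1$ be such that the closed $\delta$-ball around $\sB$ lies in $\mathcal K$. Composing $M$ with the nearest point projection onto this ball preserves the modulus and does not change $M$ near $0$. We may therefore assume that $\norm{M-\sB}_\infty\le\delta$. The constants $c$ below do not depend on $\delta$ or $m_0$.

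Let $P\in\hold_c^\infty(\R^n;V)$ and $f\coloneqq M[\D P]$. We write $P_m\coloneqq S_{r_m}P$, $M_m\coloneqq S_{r_m}M$ and $b_l\coloneqq M_{l+1}-M_l$. By \eqref{eq:concave} and Bernstein's inequality,
\begin{gather}
\norm{M-M_m}_\infty+\norm{b_m}_\infty+r_{m+1}\norm{\D b_m}_\infty\le c\,\omega_m,\label{eq:coef}\\
\norm{S_{r_m}(M[G])-M[S_{r_m}G]}_1\le c\,\omega_m\norm G_1\qquad\text{for }G\in\lebe^1.\label{eq:comm}
\end{gather}
The field $v_m\coloneqq P_{m+1}-P_m$ has spectrum in $\{1/r_m\le|\xi|\le2/r_{m+1}\}$. Hence $v_m=(S_{r_{m+1}/2}-S_{2r_m})v_m$, and \eqref{eq:deg1} gives
\begin{equation}\label{eq:bernstein}
\norm{v_m}_1\le cr_m\norm{\D v_m}_1.
\end{equation}
The quantity to be controlled is
\[
\Xi\coloneqq\sup_{m\ge m_0}\theta_m^{-1}\norm{\D P_m}_1<\infty.
\]
For each $m\ge m_0$ we have the decomposition
\begin{equation}\label{eq:para}
f=M_m[\D P]+\sum_{l\ge m}b_l[\D P_{l+2}]+\sum_{l\ge m}b_l[\D(P-P_{l+2})].
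\end{equation}
Both series converge in $\lebe^1$, and the first one has norm at most $c\sum_{l\geq m}\omega_l\theta_{l+2}\Xi\le c\eps\Xi$.

\emph{Step 2: The bound for $\Xi$.} Let $m\geq m_0$. The $l$-th term of the last series in \eqref{eq:para} has spectrum in $\{|\xi|\ge r_{l+1}^{-2}-2r_{l+1}^{-1}\}\subset\{|\xi|\ge2/r_m\}$. It is therefore annihilated by $S_{r_m}$. The same is true of $M_m[\D(P-P_{m+1})]$. Consequently
\[
\norm{S_{r_m}(M_m[\D P_{m+1}])}_1\le c(\norm f_1+\eps\Xi).
\]
We have $S_{r_m}P_{m+1}=P_m$ and $\omega_m\norm{\D P_{m+1}}_1\le2\eps\Xi$. So \eqref{eq:coef} and \eqref{eq:comm} give
\begin{equation}\label{eq:trunc}
\norm{M[\D P_m]}_1\le c(\norm f_1+\eps\Xi)\qquad\text{for all }m\ge m_0.
\end{equation}

Let $(\psi_z)_{z\in r_{m-1}\mathbb Z^n}$ be a smooth, non-negative partition of unity such that $\psi_z$ is supported in $\mathrm B_{cr_{m-1}}(z)$ and $\sum_z|\nabla\psi_z|\le c/r_{m-1}$. Note that $v_m=(S_{r_{m+2}}-S_{r_{m-1}})v_m$. We apply Proposition \ref{prop:band} to $\psi_zv_m$ with the frozen operator $M(z)\in\mathcal K$, and then use \eqref{eq:bernstein} and \eqref{eq:trunc}:
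\begin{align*}
\norm{\D v_m}_1&\le c\theta_m\sum_z\norm{M(z)[\D(\psi_zv_m)]}_1\\
&\le c\theta_m\big(\norm{M[\D v_m]}_1+\omega_{m-1}\norm{\D v_m}_1+r_{m-1}^{-1}\norm{v_m}_1\big)\\
&\le c\theta_m(\norm f_1+\eps\Xi)+c\theta_m(\omega_{m-1}+r_{m-1})\norm{\D v_m}_1.
\end{align*}
The last term is at most $c\eps\norm{\D v_m}_1$ and is absorbed for small $\eps$. Summing over $m$ gives $\Xi\le\norm{\D P_{m_0}}_1+c(\norm f_1+\eps\Xi)$. Absorbing once more, we arrive at
\begin{equation}\label{eq:Xi}
\Xi\le c\big(\norm f_1+r_{m_0}^{-1}\norm P_1\big).
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{eq:bernstein}, for $l\geq m_0$,
\begin{equation}\label{eq:tail}
\norm{P-P_{l+2}}_1\le c\sum_{j\ge l+2}r_j\theta_j\Xi\le cr_{l+2}\theta_l\Xi.
\end{equation}
Define
\[
H\coloneqq(M_{m_0}-\sB)P+\sum_{l\ge m_0}b_l(P-P_{l+2}).
\]
By \eqref{eq:coef} and \eqref{eq:tail} the series converges in $\sobo^{1,1}$, and $\norm H_{1^*}\le c(\delta+\eps)\norm P_{1^*}$. From \eqref{eq:leibniz} and \eqref{eq:para} we get
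\[
\BB P+\Div H=f-\sum_{l\ge m_0}b_l[\D P_{l+2}]+(\Div M_{m_0})P+\sum_{l\ge m_0}(\Div b_l)(P-P_{l+2}).
\]
By \eqref{eq:coef} and \eqref{eq:tail} again, the right-hand side has $\lebe^1$-norm at most $\norm f_1+c\eps\Xi+cr_{m_0}^{-1}\norm P_1$. Lemma \ref{lem:GLV} and \eqref{eq:Xi} now yield
\[
\norm P_{1^*}\le c\big(\norm{\sA[P]}_{1^*}+\norm f_1+(\delta+\eps)\norm P_{1^*}+r_{m_0}^{-1}\norm P_1\big).
\]
We fix $\delta$ small and $m_0$ large to absorb the third term. For $P$ supported in a sufficiently small ball, the fourth term is absorbed by \eqref{eq:holder}. This proves \eqref{eq:KMS}.\qed

\subsection{Necessity of \eqref{eq:D} and \eqref{eq:F}}
We prove the necessity statements in Theorem \ref{thm:main}(a) and (b). Applied to $\ker\sA$-valued fields, they give those in Theorem \ref{thm:KMS}(b) and (c). We normalise $\omega\le\frac12$.

Both counterexamples are planar. Admissibility and the form \eqref{eq:frame} are invariant under linear changes of coordinates in $\R^n$ and $V$. Suppose that in suitable coordinates $x=(y,x')\in\R^2\times\R^{n-2}$, we have $\R^2\subset V$ and $\ker\sB$ contains a subspace $\mathcal N$ of $\R^{2\times2}\subset V\otimes\R^n$. Given $F_0\in\hold^{0,\omega}(\R^2;\mathrm{GL}(2))$ with $F_0(0)=\mathrm{Id}$, take $F(x)=\diag(F_0(y),\mathrm{Id})$ in \eqref{eq:frame}.

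Assume that $\norm u_{1^*}\le c\norm{M[\D u]}_1$ holds for $u$ supported near $0$. We test with $u(x)=g(y)\psi(x'/\rho)$, where $\psi$ is a fixed cut-off function. For $g\colon\R^2\to\R^2$ supported in a disc of radius $\rho$ which lies in a small neighbourhood of $0$, we obtain
\begin{equation}\label{eq:planar}
\rho^{-2/1^*}\norm g_{1^*}\le c\big(\rho^{-1}\norm{\Pi_{\mathcal N^\perp}[\D g\,F_0]}_1+\rho^{-2}\norm g_1\big).
\end{equation}
As $F_0$ is uniformly continuous, mollification extends \eqref{eq:planar} to $g$ of bounded variation. In that case $\norm\cdot_1$ denotes the total variation of a measure. We shall contradict \eqref{eq:planar}.

\begin{proof}[Necessity of \eqref{eq:F}]
Let $\ker\sB$ contain a matrix of rank two, and suppose that \eqref{eq:F} fails. We choose coordinates in which this matrix is the identity of $\R^{2\times2}$, and let $\mathcal N$ be its span. With $F_0=\diag(1,1+\beta)$ and $0\le\beta\le\frac12$ we have $|\Pi_{\mathcal N^\perp}[\D g\,F_0]|\le c|Lg|$, where
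\[
Lg\coloneqq\big(\partial_1g_1-(1+\beta)\partial_2g_2,\ \partial_2g_1,\ \partial_1g_2\big).
\]
Put $\mathbf e=(1,0,0)$. The idea is to move mass in the first component of $Lg$ alternately in the two coordinate directions, at ever finer scales. Horizontal moves preserve the mass. Vertical moves towards smaller values of $\beta$ reduce it.

\emph{Step 1: The coefficient.} For $k\geq1$ let
\[
n_k\coloneqq(k+1)^{2n},\qquad\eta_k\coloneqq1/n_k,\qquad s_k\coloneqq(k!)^{-4n},
\]
so that $s_{k+1}=\eta_k^2s_k$. Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$.

We define closed squares of generation $k$ and side $s_k$, starting with $[0,1]^2$. Cut a square $Q$ of generation $k$ into $n_k$ congruent slabs perpendicular to the $y_{i(k)}$-axis. In each slab keep the first strip of width $s_{k+1}$. The union $Q'$ of these strips has area $\eta_k|Q|$. It is tiled by squares of side $s_{k+1}$, which we assign to generation $k+1$. Let $E_k$ be the union of all squares of generation $k$. Note that $[0,s_k]^2$ is one of them. Put
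\[
\beta(y)\coloneqq\sum_{k\text{ even}}\omega\Big(\min\big\{s_{k+1},\dist\big(y,\R^2\setminus(E_k\setminus E_{k+1})\big)\big\}\Big).
\]
Each summand has modulus $\omega$, and at most one is non-zero at any point. Hence $\beta\in\hold^{0,\omega}$ and $0\le\beta\le\frac12$. Also $\beta(0)=0$.

Let $\eps_k\coloneqq\omega(s_{k+1})$ for even $k$ and $\eps_k\coloneqq0$ for odd $k$. In a square $Q$ of generation $k$ we have $\beta=\eps_k$ outside the $s_{k+1}$-neighbourhood of $Q'\cup\partial Q$. Therefore
\begin{equation}\label{eq:beta}
\int_Q|\beta-\eps_k|\,\mathrm dy\le7\eta_k|Q|.
\end{equation}
Since $s_k\ge1/(4nk)!$ and $\omega$ is monotone, the failure of \eqref{eq:F} implies
\begin{equation}\label{eq:diverge}
\textstyle\sum_k\eps_k=\infty.
\end{equation}

\emph{Step 2: One move.} For $Q$ of generation $k$ let $w_Q$ be the primitive of $\one_Q-n_k\one_{Q'}$ in the variable $y_{i(k)}$ which vanishes outside $Q$. It exists because the integral across each slab is zero. We have $|w_Q|\le\eta_ks_k$. The derivative of $w_Q$ in the other variable is a measure on two sides of $Q$, of total variation at most $2\eta_k|Q|$. Put
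\[
g_Q\coloneqq(w_Q,0)\quad\text{for odd }k,\qquad g_Q\coloneqq\Big(0,-\frac{w_Q}{1+\eps_k}\Big)\quad\text{for even }k.
\]
In both cases,
\begin{equation}\label{eq:move}
\Big\lVert Lg_Q-\Big(\one_Q-\frac{n_k}{1+\eps_k}\one_{Q'}\Big)\mathbf e\Big\rVert_1\le c\eta_k|Q|,\qquad\norm{g_Q}_1\le\eta_ks_k|Q|.
\end{equation}
For odd $k$ this is immediate. For even $k$, the first component of $Lg_Q$ is $\frac{1+\beta}{1+\eps_k}(\one_Q-n_k\one_{Q'})$. We then use \eqref{eq:beta} for $Q$ and for the squares of generation $k+1$ in $Q'$, recalling that $\eps_{k+1}=0$.

\emph{Step 3: Iteration.} Fix $Q$ of generation $k$. Let $a_k=1$ and $a_{j+1}=a_jn_j/(1+\eps_j)$ for $j\geq k$. Then
\[
a_j|Q\cap E_j|=|Q|\prod_{k\le l<j}(1+\eps_l)^{-1}\le|Q|.
\]
By \eqref{eq:diverge} there is $m>k$ with $a_m|Q\cap E_m|\le\eta_k|Q|$. Define $G_Q\coloneqq\sum_{j=k}^{m-1}a_j\sum_Rg_R$, where $R$ runs through the squares of generation $j$ in $Q$. This field has bounded variation and is supported in $Q$. The main terms in \eqref{eq:move} telescope to $(\one_Q-a_m\one_{Q\cap E_m})\mathbf e$. Since $\sum_{j\ge k}\eta_j\le ck\eta_k$, we obtain
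\begin{equation}\label{eq:kill}
\norm{LG_Q-\one_Q\mathbf e}_1\le ck\eta_k|Q|,\qquad\norm{G_Q}_1\le c\eta_ks_k|Q|.
\end{equation}

\emph{Step 4: The test field.} Let $k$ be odd. The first two strips kept in $[0,s_k]^2$ are $\Sigma_0=[0,s_{k+1}]\times[0,s_k]$ and $\Sigma_1=\Sigma_0+(\eta_ks_k,0)$. Let $w$ be the compactly supported primitive of $s_{k+1}^{-1}(\one_{\Sigma_0}-\one_{\Sigma_1})$ in $y_1$. Then $0\le w\le1$, $\norm w_1\le2\eta_ks_k^2$ and $\norm{\partial_2w}_1\le4\eta_ks_k$. Moreover $w=1$ on the rectangle between the two strips, which has area at least $\frac12\eta_ks_k^2$. Put
\[
g\coloneqq(w,0)-s_{k+1}^{-1}\Big(\sum_{Q\subset\Sigma_0}G_Q-\sum_{Q\subset\Sigma_1}G_Q\Big),
\]
where the sums run over squares of generation $k+1$. The corrections are supported in the strips, and \eqref{eq:kill} gives
\[
\norm g_{1^*}\ge\big(\tfrac12\eta_ks_k^2\big)^{1/1^*},\qquad\norm{Lg}_1\le ck\eta_ks_k,\qquad\norm g_1\le c\eta_ks_k^2.
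\]
For large $k$, \eqref{eq:planar} with $\rho=2s_k$ now implies $\eta_k^{1/1^*}\le ck\eta_k$. This means that $(k+1)^2\le ck$, a contradiction.
\end{proof}

\begin{proof}[Necessity of \eqref{eq:D}]
Let $\BB$ be elliptic but not $\C$-elliptic, and suppose that $\int_0^1\omega(t)\frac{\mathrm dt}t=\infty$. There are $\zeta\ne0$ and $\mathbf v\ne0$ with $\BB[\zeta]\mathbf v=0$. By ellipticity, neither $\zeta$ nor $\mathbf v$ is a complex multiple of a real vector. The kernel of $\sB$ contains $\operatorname{Re}(\alpha\mathbf v\otimes\zeta)$ for all $\alpha\in\C$. We take the real and imaginary parts of $z=\zeta\cdot x$ as the coordinates $y$, and identify $g\in\C$ with $\operatorname{Re}(g\mathbf v)\in V$. Then we may choose for $\mathcal N$ the space of $\C$-linear maps of $\R^2=\C$. For $F_0(z)w=w-\mu(z)\bar w$ with $|\mu|\le\frac12$,
\[
|\Pi_{\mathcal N^\perp}[\D g\,F_0]|=\sqrt2\,|\bar\partial g-\mu\,\partial g|.
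\]

\emph{Step 1: A pole without mass.} For $R>0$ let $\kappa(r)\coloneqq\omega(\min\{r,R-r\})$ on $[0,R]$ and $\kappa\coloneqq0$ elsewhere. Define
\[
\mu_R(z)\coloneqq-\kappa(|z|)\frac z{\bar z},\qquad\phi(r)\coloneqq\exp\Big(-\int_r^\infty\frac{2\kappa(t)}{1+\kappa(t)}\frac{\mathrm dt}t\Big),\qquad h(z)\coloneqq\frac{\phi(|z|)}z,
\]
with $\mu_R(0)=0$. For $0<|z'|\le|z|$ we have $|z/\bar z-z'/\bar z'|\le2\min\{1,|z-z'|/|z'|\}$. By \eqref{eq:concave}, $\mu_R$ therefore has modulus $3\omega$. For $z\neq0$ we compute
\[
\bar\partial h=\frac\kappa{1+\kappa}\,\frac\phi{|z|^2},\qquad\partial h=-\frac1{1+\kappa}\,\frac\phi{z^2},
\]
so that $\bar\partial h=\mu_R\partial h$. Furthermore $h=1/z$ for $|z|\ge R$, and $\phi(r)\to0$ as $r\to0$ because \eqref{eq:D} fails. For $\tau<R/2$ let $h_\tau$ be $h$ multiplied by a standard cut-off function which vanishes for $|z|\le\tau$ and equals $1$ for $|z|\ge2\tau$. Then
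\begin{equation}\label{eq:pole}
\norm{\bar\partial h_\tau-\mu_R\partial h_\tau}_1\le c\,\phi(2\tau)\to0\qquad\text{as }\tau\to0.
\end{equation}

\emph{Step 2: Dipoles.} For $j\ge8$ put $z_j=2^{-j}$, $\rho_j=2^{-j-2}$, $d_j=\rho_j/j$ and $R_j=d_j/j$. The discs $\mathrm B_{\rho_j}(z_j)$ are disjoint. Hence
\[
\mu(z)\coloneqq\sum_{j\ge8}\big(\mu_{R_j}(z-z_j-d_j)+\mu_{R_j}(z-z_j+d_j)\big)
\]
belongs to $\hold^{0,\omega}$, and $\mu(0)=0$.

Fix $j$, drop the index from $\rho,d,R$ and move $z_j$ to the origin. Let $\chi$ be a standard cut-off function with $\chi=1$ on $\mathrm B_{\rho/2}$ and support in $\mathrm B_\rho$, and put
\[
g(z)\coloneqq\chi(z)\big(h_\tau(z-d)-h_\tau(z+d)\big).
\]
Outside the discs $\mathrm B_R(\pm d)$ we have $g=2d\chi/(z^2-d^2)$. This gives
\[
\norm g_{1^*}\ge c\,d^{2/1^*-1},\qquad\norm g_1\le c\,d\log j.
\]
The expression $\bar\partial g-\mu\partial g$ consists of three contributions. The first is controlled by \eqref{eq:pole}. The second comes from the action of $\mu$ near one pole on the holomorphic term belonging to the other, and has norm at most $cR^2/d^2$. The third comes from $\chi$ and has norm at most $cd/\rho$. For small $\tau$ we thus have $\norm{\bar\partial g-\mu\partial g}_1\le c/j$. For large $j$, \eqref{eq:planar} implies $j^{1-2/1^*}\le cj^{-1}\log j$. This means that $j^{2/n}\le c\log j$, a contradiction.
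\end{proof}

\subsection{Continuous and Lipschitz coefficients}
It remains to prove Theorem \ref{thm:main}(c) and the necessity in Theorem \ref{thm:KMS}(a). In both proofs, $U_1,U_2,\dots$ are disjoint open balls which do not contain $0$ and converge to it.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(c)}]
If $\sB$ is injective, then $|\D u|\le c|M[\D u]|$ near $0$, and the classical Sobolev inequality applies. So let $0\ne X_*\in\ker\sB$. Fix $j$ and put
\[
\Phi(X)\coloneqq\max\{0,|\sB[X]|-|X|/j\}.
\]
The quasiconvex envelope $\Psi$ of $\Phi$ is given by Dacorogna's formula \cite{Dacorogna}: for any bounded Lipschitz domain $O$,
\[
\Psi(X)=\inf\Big\{\frac1{|O|}\int_O\Phi(X+\D\phi)\,\mathrm dx:\ \phi\in\sobo_0^{1,\infty}(O;V)\Big\}.
\]
It is non-negative, positively $1$-homogeneous and rank-one convex, and it vanishes near $\pm X_*$. A linear minorant of $\Psi$ is non-positive near $X_*$ and near $-X_*$, and so it is zero. By Lemma \ref{lem:KK}, $\Psi(X_0)=0$ for all $X_0$ of rank one. For such $X_0$ and any $X$, rank-one convexity and homogeneity give
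\[
\Psi(X+X_0)\le(1-t)\Psi(X)+\Psi(tX+X_0)\to\Psi(X)\qquad\text{as }t\searrow0.
\]
Since every matrix is a sum of matrices of rank one, $\Psi\equiv0$.

Take a non-zero, continuous, piecewise affine map with compact support in $U_j$. On each of its simplices add small rescaled copies of an almost optimal $\phi$ from Dacorogna's formula, and then mollify. This yields $u_j\in\hold_c^\infty(U_j;V)$ with $\int\Phi(\D u_j)\,\mathrm dx<\norm{u_j}_1/j$. Where $\sB[\D u_j]\ne0$, define
\[
b_j[X]\coloneqq-\min\Big\{1,\frac{|\D u_j|}{j|\sB[\D u_j]|}\Big\}\frac{\langle X,\D u_j\rangle}{|\D u_j|^2}\,\sB[\D u_j],
\]
and let $b_j=0$ elsewhere. Then $|b_j|\le1/j$ and $|(\sB+b_j)[\D u_j]|=\Phi(\D u_j)$. After mollifying $b_j$, we have $b_j\in\hold_c(U_j;\mathcal L)$, $|b_j|\le1/j$ and $\norm{(\sB+b_j)[\D u_j]}_1<\norm{u_j}_1/j$. The field $M=\sB+\sum_jb_j$ has the asserted properties.
\end{proof}

\begin{proof}[Necessity in Theorem \ref{thm:KMS}{\rm(a)}]
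Let $\BB[\xi_0]v_0=0$ with unit vectors $\xi_0,v_0$, and suppose that $\omega(r)\neq O(r)$. By concavity, $r/\omega(r)\to0$ as $r\to0$. Fix $j$, a field $P_0\in\hold_c^\infty(U_j;\ker\sA)$ with $\norm{P_0}_{1^*}=1$, and $\psi\in\hold_c^\infty(U_j)$ with $\psi=1$ on the support of $P_0$. For $0<r,\tau<1\le t$ write $s=\langle x,\xi_0\rangle/r$ and put
\[
P\coloneqq P_0+tr\sin(s)\,\psi\,v_0,\qquad b_j[X]\coloneqq-\frac1t\,\frac{\cos s}{\cos^2s+\tau}\,\langle X,v_0\otimes\xi_0\rangle\,\BB P_0.
\]
Since $\BB[\xi_0]v_0=0$, we have
\[
\BB P+b_j[\D P]=\frac\tau{\cos^2s+\tau}\,\BB P_0+O(tr+t^{-1})
\]
uniformly on $U_j$, with a constant independent of $r$ and $t$. The mean value of $\tau/(\cos^2s+\tau)$ over a period tends to $0$ with $\tau$. We can therefore fix $\tau$ such that the first term has $\lebe^1$-norm less than $1/(2j)$ for all small $r$.

With a constant $C$ independent of $r$ and $t$, we have $|b_j(x)-b_j(y)|\le Ct^{-1}\min\{1,|x-y|/r\}$. By \eqref{eq:concave}, the choice $t=C/\omega(r)$ ensures that $b_j$ has modulus $\omega$. As $r\to0$, we have $t\to\infty$ and $tr\to0$. For small $r$ we thus obtain
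\[
\norm P_{1^*}\ge\tfrac12,\qquad\norm{\sA[P]}_{1^*}+\norm{\BB P+b_j[\D P]}_1\le\tfrac1j.
\]
The field $M=\sB+\sum_jb_j$ shows that $\omega$ is not admissible.
\end{proof}

\section{Examples}\label{sec:examples}
We now apply the theorems to the standard operators. Figure \ref{fig:table} lists the results.

\subsection{Inequalities involving $(\dev)\sym\D$}
The operators $\sym\D$ for $n\ge2$ and $\dev\sym\D$ for $n\ge3$ are $\C$-elliptic, see \cite{BDG}. Both annihilate $e_1\otimes e_2-e_2\otimes e_1$, so their admissible moduli are exactly those with \eqref{eq:F}.

By the Hahn-Banach theorem and the uniform boundedness principle, the inequality $\norm u_{1^*}\le c\norm{\sym(\D u\,F)}_1$ on $\hold_c^\infty(\mathrm B_\rho;\R^n)$ is equivalent to the solvability of
\[
-\Div(\sigma F^\top)=g\quad\text{in }\mathrm B_\rho,\qquad\sigma\in\lebe^\infty(\mathrm B_\rho;\R^{n\times n}_{\sym}),
\]
for all $g\in\lebe^n(\mathrm B_\rho;\R^n)$. Hence \eqref{eq:F} is also the exact condition on the frame under which every load in $\lebe^n$ can be balanced locally by a bounded symmetric stress.

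\subsection{Hodge systems}
For $2\le\ell\le n-2$, the operator $(\mathrm d,\mathrm d^*)$ on $\ell$-forms is elliptic and cancelling \cite{VS}. The corresponding inequality is due to \cite{BB,LS}. The operator is not $\C$-elliptic: its symbol at $\zeta=e_1+\mathrm ie_2$ annihilates $\zeta\wedge e_3\wedge\dots\wedge e_{\ell+1}$. Its admissible moduli are therefore exactly the Dini moduli.

\subsection{Operators in the plane}
Let $\BB$ be elliptic and cancelling, and suppose that $n=2$ or $\dim V\le2$. By ellipticity, $\ker\sB$ contains no matrix of rank one, so all of its non-zero elements have rank two. Theorem \ref{thm:main} is then a complete classification. For $n=2$, every such operator is $\C$-elliptic, and only two cases remain. Either $\sB$ is injective and all moduli are admissible, or admissibility is equivalent to \eqref{eq:F}.

\subsection{Inequalities involving $(\dev)\sym\Curl$}
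Let $n=3$, $\sA=\sym$, and let $\BB$ be one of $\Curl$, $\sym\Curl$ and $\dev\sym\Curl$. These operators are reduced elliptic and reduced cancelling \cite{GLV}. They annihilate gradients and so are not elliptic. By Theorem \ref{thm:KMS}(a), inequality \eqref{eq:KMS} is stable under all Lipschitz perturbations of the coefficients, and under no larger class $\hold^{0,\omega}$.

On skew-symmetric fields with axial vector $a$, however, $\dev\sym\Curl$ acts as $\pm\dev\sym\D a$. The Sobolev inequality for such fields thus has the much weaker threshold \eqref{eq:F}.

\subsection{Remaining cases}\label{sec:open}
For $n\geq3$ the operator $\dev\D$ is $\C$-elliptic, and $\ker\sB$ is spanned by a matrix of rank $n$. Theorem \ref{thm:main} shows that \eqref{eq:F} is sufficient and that continuity is not, but it does not locate the threshold. The same applies whenever $\ker\sB\ne\{0\}$ contains no matrix of rank two. Theorem \ref{thm:KMS} gives necessity in (b) and (c) only under the stated algebraic hypotheses. In (a) it concerns arbitrary perturbations, and we have not examined the smaller class of those which still annihilate gradients. Operators of higher order are not considered here.

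\begin{figure}[ht]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$\sA$&$\BB$&type of $\BB$&admissible moduli\\\hline
$0$&$\D$&$\sB$ injective&all\\
$0$&$\dev\D$, $n\ge3$&$\C$-elliptic&\eqref{eq:F} suffices; not all\\
$0$&$\sym\D$, $n\ge2$&$\C$-elliptic&exactly \eqref{eq:F}\\
$0$&$\dev\sym\D$, $n\ge3$&$\C$-elliptic&exactly \eqref{eq:F}\\
$0$&$(\mathrm d,\mathrm d^*)$, $2\le\ell\le n-2$&elliptic, not $\C$-elliptic&exactly \eqref{eq:D}\\
$\sym$&$\Curl$, $(\dev)\sym\Curl$, $n=3$&not elliptic&exactly $\omega(r)=O(r)$
\end{tabular}
\caption{Regularity of the coefficients required for the limiting inequality \eqref{eq:KMS}.}\label{fig:table}
\end{figure}

\end{document}
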